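\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\Res}{\mathcal R}
\newcommand{\pa}[2]{\langle #1,#2\rangle}
\newcommand{\g}{\gamma}

\begin{document}
\title{On the continuous trading limit of a kinetic market model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the passage from the kinetic wealth model of Cordier, Pareschi and Toscani, with its no-debt constraint, to its Fokker-Planck limit. We assume only that the initial wealth has finite mean and that the market returns have finite variance. The normalized solution converges in the Wasserstein distance, uniformly for all times, if and only if the returns are bounded below or the initial datum has a moment of order greater than one. In the remaining case wealth condenses. We find the optimal rate of the uniform convergence. For returns with finite fourth moment and no skewness, the error at large times has exact order $\g$, $\g\log(1/\g)$ or $\g^{\mu-1}$, where $\g$ is the transaction coefficient, according as the Pareto index $\mu$ is greater than, equal to, or less than two.
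\end{abstract}

{\bf Keywords.} Wealth distribution, Boltzmann equation, Fokker-Planck equation, quasi-invariant limit, Pareto tails, condensation.

\tableofcontents

\section{Introduction}

Kinetic models of a market explain the distribution of wealth as the collective outcome of many binary trades. Their first task is to account for the power law observed by Pareto \cite{Pa} among the richest individuals. Since the equilibria of a Boltzmann equation are seldom explicit, this is commonly done by passing to a diffusion equation.

The basic result is due to Cordier, Pareschi and Toscani \cite{CPT}. In their model two agents exchange a fraction $\g$ of their wealth and receive random returns of variance $\lambda\g$. A trade which would create a debt is cancelled. They showed that, on the time scale $1/\g$ and along a subsequence $\g\to0$, the solution tends to a weak solution of the Fokker-Planck equation of Bouchaud and M\'ezard \cite{BM}. The equilibrium of this equation has Pareto index $\mu=1+2/\lambda$. Their theorem requires symmetric returns, and moments of order greater than two for both the returns and the initial datum. It gives no rate, and its estimates deteriorate with time. Hence it does not show that the kinetic solution at large times is close to the Pareto equilibrium.

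Later work has mostly dealt with the Maxwellian case, in which no trade is ever cancelled. For fixed $\g$, the steady states and their tails were studied in \cite{MT,BLM}. The limit $\g\to0$ was treated by Fourier methods in \cite{TT,LT}. Recently Tosin \cite{To} proved convergence in the quadratic Wasserstein distance, for a class of rules that he also allows to act on a graph. A different, wealth-dependent kernel is considered in \cite{FPTT}. We do not know of an error estimate for the model of \cite{CPT} that is uniform in time. One obstacle is that for $\mu\le2$, the range of the empirical values quoted in \cite{CPT}, the equilibrium has no second moment. Another is that the cancelled trades make the kernel depend on wealth and the mean wealth grow.

Here we keep the original kernel, allow every $\lambda>0$, and measure the error in the Wasserstein distance of order one, after normalizing the mean. We show that convergence always holds on bounded time intervals. It is uniform for all times exactly when the returns are bounded below or the initial datum has a moment of order greater than one (Theorem \ref{th:iff}). If the datum has a moment of order $1+a$ and the returns have one of order $2+2b$, the error is at all times
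\[
O\big(\g^{\min\{a,\;b,\;1/2,\;2/\lambda\}}\big),
\]
and none of the four exponents can be improved (Theorems \ref{th:rate} and \ref{th:opt}). At large times the error can be smaller. For returns with four moments and no skewness we find its exact order, which undergoes a transition at $\mu=2$ (Theorem \ref{th:stat}).

The method is the classical comparison of two evolutions through their generators \cite{Tr,TaTu}. We also borrow the martingale argument behind the Bismut-Elworthy-Li formula \cite{EL}, a corrector of Edgeworth type, and the use of Wasserstein contraction in the perturbation theory of Markov chains \cite{RS}. What is specific to the problem is the control of the wealth held by agents richer than $1/\g$, for whom a trade is not a small event.

Section 2 presents the two equations, and Section 3 collects the estimates we need for them. The limit is performed in Section 4. Section 5 treats large times, and Section 6 shows that the rates are optimal.

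\section{The kinetic model and the limit equation}

Let $Y$ be a random variable with $EY=0$ and $EY^2=1$. It need not be symmetric or have a density. Fix $\lambda>0$, and for $\g\in(0,1)$ let $\eta,\eta_*$ be independent copies of $\sqrt{\lambda\g}\,Y$. The trade of \cite{CPT} is
\begin{equation}\label{rule}
w'=(1-\g+\eta)w+\g w_*,\qquad w_*'=(1-\g+\eta_*)w_*+\g w .
\end{equation}
We write $\Psi$ for the indicator of the event $\{w'\ge0,\ w_*'\ge0\}$, and $\M_p$ for the probability measures on $[0,\infty)$ with finite moment of order $p$. With $\pa f\phi=\int\phi\,df$, the Boltzmann equation reads
\begin{equation}\label{boltz}
\frac d{dt}\pa{f(t)}\phi=\iint E\big[\Psi\,(\phi(w')-\phi(w))\big]f(t,dw)f(t,dw_*).
\end{equation}
By symmetry, $\phi(w')-\phi(w)$ may be replaced by one half of $\phi(w')+\phi(w'_*)-\phi(w)-\phi(w_*)$. The initial datum $f_0$ belongs to $\M_1$ and, by a choice of the monetary unit, has mean one.

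If a cancelled trade is counted as one that changes nothing, (\ref{boltz}) takes the form $\partial_tf=Q^+(f,f)-f$. Here $Q^+$ is bilinear and positive, maps probability measures to probability measures, and $\pa{Q^+(f,f)}{w^p}\le C\pa f{w^p}$ for $1\le p\le2$. The usual iteration gives a unique global solution. If $f_0\in\M_p$, $1\le p\le2$, it is of class $C^1$ for the total variation norm with weight $1+w^p$.

Let $m(t)=\pa{f(t)}w$. As in the simulations of \cite{CPT}, we measure wealth in units of its mean, and define $g_\g$ by
\[
\pa{g_\g(\tau)}\phi=\pa{f(t)}{\phi(\,\cdot\,/m(t))},\qquad \tau=\g t .
\]
The limit equation is
\begin{equation}\label{FP}
\partial_\tau g=\frac\lambda2\,\partial_w^2(w^2g)+\partial_w\big((w-1)g\big),\qquad g(0)=f_0 .
\end{equation}
It is the forward equation of the diffusion with generator $L\phi=(1-w)\phi'+\frac\lambda2w^2\phi''$. Started from $w$, this diffusion is
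\begin{equation}\label{X}
X_t=Z_t(w+I_t),\qquad Z_t=e^{\sqrt\lambda B_t-(1+\lambda/2)t},\qquad I_t=\int_0^tZ_s^{-1}ds,
\end{equation}
where $B$ is a Brownian motion. We put $P_t\phi(w)=E\phi(X_t)$, and by the solution of (\ref{FP}) we mean $\pa{g(\tau)}\phi=\pa{f_0}{P_\tau\phi}$. It has mean one. The invariant law of the diffusion is \cite{Du,BM}
\[
G(w)=\frac{(\mu-1)^\mu}{\Gamma(\mu)}\,w^{-1-\mu}e^{-(\mu-1)/w},\qquad\mu=1+\frac2\lambda .
\]

Let $\W(f,\bar f)$ be the supremum of $\pa{f-\bar f}\phi$ over $1$-Lipschitz functions $\phi$. Two laws of mean one are at distance at most $2$. We have
\begin{equation}\label{Zmom}
EZ_t^{1+\theta}=e^{-(1+\theta)(1-\lambda\theta/2)t},
\end{equation}
and in particular $EZ_t=e^{-t}$. By (\ref{X}), any two solutions of (\ref{FP}) therefore satisfy
\begin{equation}\label{contr}
\W(g(\tau),\bar g(\tau))\le e^{-\tau}\W(f_0,\bar f_0),\qquad\text{whence}\quad \W(g(\tau),G)\le2e^{-\tau}.
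\end{equation}
The quantity we wish to estimate is
\[
D_\g=\sup_{\tau\ge0}\W(g_\g(\tau),g(\tau)).
\]

\section{Main properties of the two equations}

Positive constants $C,c$ may depend on $\lambda$, $Y$, $f_0$ and on fixed exponents. They never depend on $\g$ or on time. Unless we say otherwise, $\g$ is small enough, and in particular $\g\le1/4$. We set
\[
\Lambda=E\big[Y^2\min(1,\sqrt\g\,|Y|)\big],\qquad \epsilon=E\big[Y^2;\,|\eta|>1/8\big].
\]
Then $\Lambda\to0$ as $\g\to0$, and $\epsilon\le C\Lambda$. Also $\Lambda\ge\frac38\sqrt\g$, because $E[Y^2;|Y|\ge1/2]\ge3/4$. Some estimates will improve under the additional condition
\begin{equation}\label{four}
EY^3=0,\qquad EY^4<\infty ,
\end{equation}
which implies $\epsilon=o(\g)$.

Let $\F$ be the class of smooth functions on $[0,\infty)$ whose derivatives of positive order are bounded, and for which all the seminorms
\[
\|\phi\|_k=\max_{1\le j\le k}\ \sup_{w\ge0}\,w^{j-1}|\phi^{(j)}(w)|
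\]
are finite. Thus $\|\phi\|_1$ is the Lipschitz constant. Functions of $\F$ suffice in the definition of $\W$, and $L\phi$ is Lipschitz for $\phi\in\F$.

\paragraph{Mean and moments.}
For $w>0$, independence and $E\eta=0$ give $E[\Psi\eta]=q(w_*/w)$, where
\begin{equation}\label{q}
q(r)=E\big[|\eta|;\,\eta<-(1-\g)-\g r\big]\;P\big(\eta\ge-(1-\g)-\g/r\big).
\end{equation}
The last factor is one for $r=0$. We have $0\le q(r)\le q_0:=q(0)\le C\g\epsilon$, and $q(r)\to q_0$ as $r\to0$. The symmetric form of (\ref{boltz}) yields
\begin{equation}\label{mean}
m'(t)=\iint w\,q(w_*/w)\,f(t,dw)f(t,dw_*).
\end{equation}
Since (\ref{rule}) and $\Psi$ are invariant under a change of unit,
\begin{equation}\label{norm}
\frac d{d\tau}\pa{g_\g}\phi=\frac1\g\iint E\big[\Psi(\phi(w')-\phi(w))\big]g_\g(dw)g_\g(dw_*)-\kappa\pa{g_\g}{w\phi'},
\end{equation}
where $\kappa=m'/(\g m)$ satisfies $0\le\kappa\le C\epsilon$.

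Let $0<\theta<\min(1,2/\lambda)$ and $p=1+\theta$, and suppose that $f_0\in\M_p$. Taylor's formula and dominated convergence give
\[
E|1-\g+\eta|^p=1-p(1-\lambda\theta/2)\g+o(\g)\le1 .
\]
Moreover $P(\Psi=0)\le2P(|\eta|>1/8)\le C\g\epsilon$, and
\[
E[\Psi(w'^p-w^p)]\le E|w'|^p-w^p+P(\Psi=0)\,w^p .
\]
We use $(x+y)^p\le x^p+px^\theta y+y^p$ with $x=|1-\g+\eta|w$ and $y=\g w_*$. As $\kappa\ge0$ and $\pa{g_\g}{w^\theta}\le1$, we obtain
\[
\frac d{d\tau}\pa{g_\g}{w^p}\le-\big[p(1-\lambda\theta/2)-o(1)\big]\pa{g_\g}{w^p}+p .
\]
Consequently
\begin{equation}\label{mom}
\sup_{\tau\ge0}\pa{g_\g(\tau)}{w^{1+\theta}}\le C\qquad\text{if }f_0\in\M_{1+\theta},\quad0<\theta<\min(1,2/\lambda).
\end{equation}

\paragraph{Comparison of the generators.}
Let $\xi$ be the variable $\eta1_{\{|\eta|\le1/8\}}$ minus its mean, and let $\zeta=\xi-\g$. Then $|\zeta|\le1/2$, $E|\eta-\xi|\le C\g\epsilon$, and
\begin{equation}\label{zeta}
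E\zeta=-\g,\qquad|E\zeta^2-\lambda\g|\le C\g(\epsilon+\g),\qquad E|\zeta|^3\le C\g\Lambda .
\end{equation}
Under (\ref{four}) we have more precisely, up to errors $o(\g^2)$,
\begin{equation}\label{xi}
E\xi^2\simeq\lambda\g,\qquad E\xi^3\simeq0,\qquad E\xi^4\simeq\lambda^2\g^2EY^4,\qquad E|\xi|^5\simeq0,
\end{equation}
so that $|E\zeta^3|+E\zeta^4\le C\g^2$.

Put $\tilde w=(1+\zeta)w+\g w_*$ and
\[
L^\g_\tau\phi(w)=\frac1\g\int E[\phi(\tilde w)-\phi(w)]\,g_\g(\tau,dw_*).
\]
When $\Psi=1$, replacing $\phi(w')$ by $\phi(\tilde w)$ costs at most $\|\phi\|_1|\eta-\xi|w$. The event $\Psi=0$ has probability $O(\g\epsilon)$, and $|\tilde w-w|\le w+w_*$. Hence (\ref{norm}) gives
\begin{equation}\label{maxw}
\frac d{d\tau}\pa{g_\g}\phi=\pa{g_\g}{L^\g_\tau\phi}+O(\epsilon\|\phi\|_1).
\end{equation}
Since $g_\g$ has mean one, $L^\g_\tau-L=J_\tau+N$, where
\begin{align*}
J_\tau\phi&=\frac1\g\int E\big[\phi(\tilde w)-\phi((1+\zeta)w)-\g w_*\phi'((1+\zeta)w)\big]g_\g(\tau,dw_*),\\
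N\phi&=E\phi'((1+\zeta)w)-\phi'(w)+\frac1\g E\big[\phi((1+\zeta)w)-\phi(w)\big]+w\phi'-\frac\lambda2w^2\phi''.
\end{align*}

The operator $J_\tau$ is governed by the wealth in the tail. To measure it we use
\[
h_R(w)=\frac{w^2}{w+R},\qquad H(R,\tau)=\pa{g_\g(\tau)}{h_R}\le1,\qquad R>0 .
\]
The function $h_R$ is increasing and convex in $w$, and decreasing in $R$. It lies between $\frac12w\min(1,w/R)$ and $w\min(1,w/R)$. It satisfies $h_R(sw)=s\,h_{R/s}(w)$ and $\|h_R\|_k\le k!$. By Taylor's formula,
\begin{equation}\label{J}
|J_\tau\phi|\le4K\,H(\ell/\g,\tau)\qquad\text{if }|\phi'|\le K,\quad|\phi''|\le K/\ell .
\end{equation}
In any case $|J_\tau\phi|\le2\|\phi\|_1$.

To estimate $N$, let
\[
S(\zeta)=\phi((1+\zeta)w)-\phi(w)-\zeta w\phi'(w)-\tfrac12\zeta^2w^2\phi''(w).
\]
Expanding $\phi'((1+\zeta)w)$ to second order and using (\ref{zeta}), we find
\begin{equation}\label{N}
\big|N\phi-\g^{-1}ES(\zeta)\big|\le C(1+w)\big(\epsilon\|\phi\|_2+\g\|\phi\|_3\big).
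\end{equation}
Since $|\zeta|\le1/2$, we also have
\begin{equation}\label{S}
|S|\le Cw\min\big(\zeta^2\|\phi\|_2,|\zeta|^3\|\phi\|_3\big),\qquad
\big|S-\tfrac16\zeta^3w^3\phi'''\big|\le Cw\zeta^4\|\phi\|_4 .
\end{equation}
The defect of $g_\g$ as a solution of (\ref{FP}) is
\begin{equation}\label{res}
\Res_\tau(\phi):=\frac d{d\tau}\pa{g_\g}\phi-\pa{g_\g}{L\phi}=\pa{g_\g}{J_\tau\phi+N\phi}+O(\epsilon\|\phi\|_1).
\end{equation}
From (\ref{N}) and (\ref{S}) we conclude that
\begin{equation}\label{cons}
\big|\Res_\tau(\phi)-\pa{g_\g}{J_\tau\phi}\big|\le
\begin{cases}C\Lambda\|\phi\|_3&\text{always},\\ C\g\|\phi\|_4&\text{under (\ref{four})}.\end{cases}
\end{equation}

\paragraph{Smoothing by the limit equation.}
Let $\phi\in\F$ and $u_t=P_t\phi$. Then $u_t^{(k)}(w)=E[Z_t^k\phi^{(k)}(X_t)]$. Since $Z_tw\le X_t$, it follows that $u_t\in\F$ and
\begin{equation}\label{prop}
\|u_t\|_k\le e^{-t}\|\phi\|_k .
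\end{equation}
Moreover $\partial_tu_t=Lu_t$. Writing $\hat t=\min(t,1)$, we claim that
\begin{equation}\label{smooth}
\|u_t\|_k\le C_ke^{-t}\,\hat t^{-(k-1)/2}\|\phi\|_1,\qquad
\sup_w|u_t''|\le Ce^{-t}\,\hat t^{-3/2}\|\phi\|_1 .
\end{equation}
By (\ref{prop}) and the semigroup property, it suffices to consider $t\le1$ and $\|\phi\|_1=1$.

Fix $w$. For $0\le s\le t$, the process $M^k_s=Z_s^ku^{(k)}_{t-s}(X_s)$ is the conditional expectation of $Z_t^k\phi^{(k)}(X_t)$ given the path up to time $s$. It is thus a square integrable martingale, with $M_0^k=u_t^{(k)}(w)$ and $E(M^1_t)^2\le C$. It\^o's formula gives
\[
dM^k_s=\sqrt\lambda\,\big(kM^k_s+(w+I_s)M_s^{k+1}\big)\,dB_s .
\]
The second moment of a martingale increases with time, so the It\^o isometry implies
\begin{equation}\label{ito}
\int_0^sE\big[(w+I_r)^2(M_r^{k+1})^2\big]dr\le C_k\,E(M_s^k)^2 .
\end{equation}
In particular $\frac s2w^2E(M^{k+1}_{s/2})^2\le C_kE(M^k_s)^2$. Applying this with $s=t,t/2,t/4,\dots$ proves the first bound in (\ref{smooth}).

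For the second bound, note that $I_r^{-1}\le r^{-2}\int_0^rZ_s\,ds$, and hence $EI_r^{-2}\le Cr^{-2}$. By the Cauchy-Schwarz inequality,
\[
r^2|u_t''(w)|^2=r^2|EM_r^2|^2\le C\,E\big[I_r^2(M_r^2)^2\big].
\]
Integrating over $0<r<t$ and using (\ref{ito}) with $k=1$, we get $t^3|u_t''(w)|^2\le C$. This proves (\ref{smooth}). Integrating $\partial_tu_t=Lu_t$, we also obtain
\begin{equation}\label{init}
|P_t\phi-\phi|\le C(1+w)\sqrt t\,\|\phi\|_1,\qquad t\le1 .
\end{equation}

\paragraph{The wealth in the tail.}
Take $u_t=P_th_R$. Differentiating $\pa{g_\g(\tau-t)}{u_t}$ with respect to $t$ gives
\[
H(R,\tau)=\pa{g(\tau)}{h_R}+\int_0^\tau\Res_{\tau-t}(u_t)\,dt .
\]
Since $h_R''$ is decreasing and $h_R(0)=h_R'(0)=0$, we have $h_R(x+z)-h_R(x)-zh_R'(x)\le h_R(z)$ for $x,z\ge0$. By (\ref{X}), it follows that
\[
J_su_t\le\g^{-1}\int Eh_R(\g Z_tw_*)\,g_\g(s,dw_*)=E\big[Z_tH\big(R/(\g Z_t),s\big)\big].
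\]
Using (\ref{cons}) and (\ref{prop}), we arrive at the renewal inequality
\begin{equation}\label{renew}
H(R,\tau)\le\pa{g(\tau)}{h_R}+C\delta+\int_0^\tau E\Big[Z_t\,H\Big(\frac R{\g Z_t},\tau-t\Big)\Big]dt .
\end{equation}
Here $C$ is independent of $R$. We can always take $\delta=\Lambda$, and under (\ref{four}) we can take $\delta=\g$. The integral gains a power of $\g$, since by (\ref{Zmom})
\begin{equation}\label{gain}
\int_0^\infty E\Big[Z_t\Big(\frac R{\g Z_t}\Big)^{-\theta}\Big]dt=C_\theta\Big(\frac\g R\Big)^\theta,\qquad0\le\theta<\frac2\lambda .
\end{equation}

It remains to bound the first term of (\ref{renew}). Let $0<\beta<1$ with $\beta\le2/\lambda$. The explicit form of $G$ gives $\pa G{h_R}\le CR^{-\beta}$. The variable $Z_\tau I_\tau$ is stochastically smaller than $G$, as one sees by starting (\ref{X}) from the law $G$. Finally $h_R(x+y)\le2h_R(x)+2h_R(y)$ and $EZ_\tau^{1+\beta}\le1$. Therefore
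\begin{equation}\label{omega}
\omega(R):=\sup_{\tau\ge0}\pa{g(\tau)}{h_R}\le2\big\langle f_0,w\min\big(1,(w/R)^\beta\big)\big\rangle+CR^{-\beta}.
\end{equation}

\section{The continuous trading limit}

We first show that, for every $f_0\in\M_1$ and every $\tau\ge0$,
\begin{equation}\label{main}
\W(g_\g(\tau),g(\tau))\le C\Lambda+C\int_0^\tau e^{-t}H\big(\hat t^{3/2}/\g,\tau-t\big)\,dt .
\end{equation}
Let $\phi\in\F$ with $\|\phi\|_1\le1$, and let $u_t=P_t\phi$. The third order term in $Nu_t$ has size $1/t$, and a direct estimate would lose a logarithm. To remove this term we use the test function
\[
U_t=u_t+\alpha(t)v_t,\qquad v_t=w^3u_t''',\qquad\alpha(t)=\frac1{6\g}\int_0^tE[\zeta^3;\,\zeta^2\le s]\,ds .
\]
By (\ref{zeta}), $|\alpha(t)|\le C\Lambda t$. Moreover $v_t\in\F$, with $\|v_t\|_k\le C_k\|u_t\|_{k+3}$. The operator $w^3\partial_w^3$ commutes with $L-\partial_w$, which gives $(L-\partial_t)v_t=3w^2u_t'''$.

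Put $t_0=\Lambda^2$ and $t=t_0+\tau-s$. By (\ref{res}), for almost every $s\in[0,\tau]$,
\begin{align}
\frac d{ds}\pa{g_\g(s)}{U_t}={}&\pa{g_\g}{J_su_t}+\pa{g_\g}{Nu_t-\alpha'v_t}\notag\\
&+\alpha\big[\Res_s(v_t)+3\pa{g_\g}{w^2u_t'''}\big]+O(\epsilon e^{-t}).\label{duh}
\end{align}
We integrate in $s$ and bound the terms in turn.

By (\ref{J}) and (\ref{smooth}), the first term is at most $Ce^{-t}H(\hat t^{3/2}/\g,s)$ in absolute value. As $t\ge\tau-s$, this gives the integral in (\ref{main}).

For the second term we use (\ref{N}) and (\ref{S}). On $\{\zeta^2\le t\}$ the term $\frac16\zeta^3w^3u_t'''$ of $S$ is cancelled by $\alpha'v_t$, and we use the fourth order bound. Elsewhere we use the second order bound. With (\ref{smooth}), this gives
\[
|Nu_t-\alpha'v_t|\le C(1+w)e^{-t}\Big[\epsilon\,\hat t^{-1/2}+\g\,\hat t^{-1}+\frac1\g E\min\big(\zeta^2\hat t^{-1/2},\zeta^4\hat t^{-3/2}\big)\Big].
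\]
Now $\int_0^1\min(\zeta^2t^{-1/2},\zeta^4t^{-3/2})\,dt\le4|\zeta|^3$. Hence the integral of the second term over $t\ge t_0$ is at most
\[
C\big(\epsilon+\g t_0^{-1/2}+\g^{-1}E|\zeta|^3\big)\le C\Lambda ,
\]
where we have used $\g\le C\Lambda^2$.

By (\ref{cons}), $|\Res_s(v_t)|\le2\|v_t\|_1+C\Lambda\|v_t\|_3$. The third term is therefore bounded by $C\Lambda te^{-t}(\hat t^{-3/2}+\Lambda\hat t^{-5/2})$. Its integral over $t\ge t_0$ is at most $C\Lambda(1+\Lambda t_0^{-1/2})=2C\Lambda$. The last term of (\ref{duh}) also contributes $O(\Lambda)$.

It remains to identify the end values. We have $|\alpha(t)v_t|\le C\Lambda w$ for all $t$, and $|P_{t_0}\phi-\phi|\le C\Lambda(1+w)$ by (\ref{init}). Thus
\[
\pa{g_\g(\tau)}{U_{t_0}}=\pa{g_\g(\tau)}\phi+O(\Lambda),\qquad\pa{f_0}{U_{t_0+\tau}}=\pa{g(\tau)}\phi+O(\Lambda),
\]
and (\ref{main}) follows.

Suppose now that $f_0\in\M_{1+a}$ with $a>0$, and let $\beta=\min\{a,1/2,2/\lambda\}$. By (\ref{omega}), $\omega(R)\le CR^{-\beta}$. The moment of order $1+\beta$ need not stay bounded, but (\ref{mom}) gives $H(R,\tau)\le CR^{-\beta/2}$ for all $R$ and $\tau$. Inserting this in (\ref{renew}) and using (\ref{gain}), we recover the full exponent:
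\[
H(R,\tau)\le C\big(R^{-\beta}+\Lambda+(\g/R)^{\beta/2}\big)\le C(R^{-\beta}+\Lambda),\qquad R\le1/\g .
\]
Since $3\beta/2<1$, the integral in (\ref{main}) is $O(\g^\beta+\Lambda)$. Finally $\Lambda\le\g^bE|Y|^{2+2b}$ for $0<b\le1/2$. We have obtained the following result.

\begin{theorem}\label{th:rate}
Let $\lambda>0$, let $Y$ have mean zero and variance one, and let $f_0\in\M_{1+a}$, $a>0$, have mean one. Then, for small $\g$,
\[
\sup_{\tau\ge0}\W(g_\g(\tau),g(\tau))\le C\Big(E\big[Y^2\min(1,\sqrt\g\,|Y|)\big]+\g^{\min\{a,\,1/2,\,2/\lambda\}}\Big).
\]
If in addition $E|Y|^{2+2b}<\infty$ for some $b>0$, the right-hand side is at most $C\g^{\min\{a,\,b,\,1/2,\,2/\lambda\}}$.
\end{theorem}

Under the hypotheses of \cite{CPT}, with returns of finite moment $2+2b$, the rate is thus $\g^{\min\{b,1/2,2/\lambda\}}$. We now ask what remains true when $f_0$ has only a finite mean.

\paragraph{Bounded time intervals.}
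Fix $0<\theta<2/\lambda$. In (\ref{renew}) we bound $H(R/(\g Z_t),\cdot)$ by $H(R,\cdot)$ if $\g Z_t\le1$, and by $(\g Z_t)^\theta$ otherwise. This gives
\[
H(R,\tau)\le\omega(R)+C(\Lambda+\g^\theta)+\int_0^\tau e^{-(\tau-s)}H(R,s)\,ds .
\]
By Gronwall's lemma, $H(R,\tau)\le(1+\tau)\big(\omega(R)+C(\Lambda+\g^\theta)\big)$. Now $\omega\le1$, and $\omega(R)\to0$ as $R\to\infty$ by (\ref{omega}). So (\ref{main}) and dominated convergence show that $g_\g\to g$ uniformly on bounded intervals. The same holds without normalization, because
\[
\W(f(\tau/\g),g_\g(\tau))=m(\tau/\g)-1\le e^{C\epsilon\tau}-1 .
\]

\paragraph{Returns bounded below.}
In this case $1-\g+\eta\ge0$ for small $\g$, so that $\Psi=1$ and $m=1$. Coupling two trades with the same $\eta$ gives $\W(Q^+(f,f),Q^+(\bar f,\bar f))\le\W(f,\bar f)$. By Duhamel's formula and Gronwall's lemma, the distance between two solutions of (\ref{boltz}) does not increase. Let $\bar f_0$ have compact support and mean one. Theorem \ref{th:rate} for $\bar f_0$ and (\ref{contr}) then give
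\[
\limsup_{\g\to0}D_\g\le2\W(f_0,\bar f_0),
\]
and the right-hand side can be made arbitrarily small.

\paragraph{Returns unbounded below.}
Here $\g\in(0,1)$ is arbitrary and fixed. By (\ref{q}), we have $q_0>0$ and
\begin{equation}\label{gap}
\sup_{r\ge r_0}q(r)<q_0\qquad\text{for every }r_0>0 .
\end{equation}
In words, the no-debt rule gives the largest expected return to those who are much richer than their partners. Suppose that $f_0$ belongs to no $\M_p$ with $p>1$. We claim that
\begin{equation}\label{fast}
\limsup_{t\to\infty}m'(t)/m(t)=q_0 .
\end{equation}
If this fails, then $m(t)\le Ke^{q_1t}$ for some $K$ and some $0<q_1<q_0$. Choose $q_2\in(q_1,q_0)$, and then $r_0\in(0,1)$ such that $(1-r_0)q(r)\ge q_2$ for $r\le r_0$.

Let $\phi=(w-R)_+$, $V(R,t)=\pa{f(t)}\phi$ and $\Delta=\phi(w')+\phi(w_*')-\phi(w)-\phi(w_*)$. There are three cases, in the last two of which we use $\phi(x)\ge x-R$.
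\begin{itemize}
\item If $w,w_*\le R$, then $\Delta\ge0$.
\item If $w,w_*>R$, then $\Delta\ge\eta w+\eta_*w_*$, so that $E[\Psi\Delta]\ge0$.
\item If $w>R\ge w_*$, then $\Delta\ge\eta w+\eta_*w_*-R$, so that $E[\Psi\Delta]\ge w\,q(w_*/w)-R$.
\end{itemize}
When $R\ge m(t)/r_0^2$, Markov's inequality gives $f(t,[0,r_0R])\ge1-r_0$. The symmetric form of (\ref{boltz}) then yields
\[
\partial_tV(R,t)\ge q_2V(R,t)-R\,f(t,(R,\infty)).
\]
Given $T>0$, let $R(t)=R_Te^{-t}$ with $R_T=Kr_0^{-2}e^{(1+q_1)T}$. Then $R(t)\ge m(t)/r_0^2$ on $[0,T]$. The Lipschitz function $V(R(t),t)$ has right derivative $\partial_tV+R(t)f(t,[R(t),\infty))$, which is at least $q_2V$. Hence
\[
V(R_T,0)\le e^{-q_2T}m(T)\le Ke^{-(q_2-q_1)T}.
\]
Thus $V(R,0)$ decays like a negative power of $R$, and $f_0\in\M_p$ for some $p>1$. This contradiction proves (\ref{fast}).

By (\ref{mean}) and (\ref{fast}), there are times $\tau_n\to\infty$ such that $g_n=g_\g(\tau_n)$ satisfies
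\[
\iint w\,\big(q_0-q(w_*/w)\big)\,g_n(dw)g_n(dw_*)\to0 .
\]
By (\ref{gap}), $g_n([1/R,R])\to0$ for every $R>1$. Since $g_n$ has mean one, it converges weakly to the Dirac mass $\delta_0$. The $1$-Lipschitz function $2\min(w,R)-w$ now shows that $\liminf\W(g_n,G)\ge2\pa G{\min(w,R)}$ for every $R$. So $\W(g_n,G)\to2$, and $D_\g=2$ by (\ref{contr}).

Together with Theorem \ref{th:rate}, these three arguments settle the question of uniformity.

\begin{theorem}\label{th:iff}
Let $\lambda>0$, let $Y$ have mean zero and variance one, and let $f_0$ be any probability measure on $[0,\infty)$ with mean one. As $\g\to0$, both $f(\tau/\g)$ and $g_\g(\tau)$ converge to $g(\tau)$ in the distance $\W$, uniformly on bounded intervals of $\tau$. Moreover
\[
\lim_{\g\to0}\ \sup_{\tau\ge0}\W(g_\g(\tau),g(\tau))=0
\]
if and only if $Y$ is bounded below or $f_0\in\M_p$ for some $p>1$. If neither condition holds, then for every $\g\in(0,1)$ the supremum equals $2$, and $g_\g(\tau)$ converges weakly to $\delta_0$ along a sequence of times tending to infinity.
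\end{theorem}

\section{The error at large times}

Throughout this section we assume (\ref{four}), and that $f_0\in\M_p$ for some $p>1$. We set
\[
\rho_\g=\begin{cases}\g&\text{if }\lambda<2,\\ \g\log(1/\g)&\text{if }\lambda=2,\\ \g^{2/\lambda}&\text{if }\lambda>2,\end{cases}
\qquad D^\infty_\g=\limsup_{\tau\to\infty}\W(g_\g(\tau),G).
\]
The explicit form of $G$ shows that $c\rho_\g\le\pa G{h_{1/\g}}\le C\rho_\g$.

\paragraph{Relaxation of the tail.}
Let $\nu=\min(1,2/\lambda)$. Fix $\theta'\in(\nu/2,\nu)$, and $\theta\in(0,\theta']$ such that $f_0\in\M_{1+\theta}$. For every integer $n\ge0$, and all $R$ and $\tau$,
\begin{equation}\label{ind}
H(R,\tau)\le C_n\big(\g+e^{-\tau/2}+R^{-\theta'}+\g^{n\theta}R^{-\theta}\big).
\end{equation}
For $n=0$ this follows from (\ref{mom}). If it holds for $n$, we insert it in (\ref{renew}) with $\delta=\g$. By (\ref{contr}) and (\ref{gain}),
\[
H(R,\tau)\le\pa G{h_R}+C\big(\g+e^{-\tau/2}+(\g/R)^{\theta'}+\g^{(n+1)\theta}R^{-\theta}\big).
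\]
Since $\pa G{h_R}\le CR^{-\theta'}$, this gives (\ref{ind}) for $n+1$. In the last display we now take $n\ge1/\theta$ and $R=1/\g$. As $\g^{2\theta'}\le\g^\nu\le\rho_\g$, we obtain
\begin{equation}\label{Hsharp}
H(1/\g,\tau)\le C(\rho_\g+e^{-\tau/2}).
\end{equation}

\paragraph{The upper bound.}
To go below $\sqrt\g$ we exchange the roles of the two equations, and use the smoothness of $G$ instead of that of $P_t\phi$. Fix $\tau$, and $\phi\in\F$ with $\|\phi\|_1\le1$. Consider the jump process with generator $L_s^\g$. At the times $s$ of a Poisson process of rate $1/\g$, it moves from $w$ to $(1+\zeta)w+\g w_*$, with $w_*$ drawn from $g_\g(s)$.

Let $\psi_s(w)$ be the expectation of $\phi$ at time $\tau$ when this process starts from $w$ at time $s$. Then $\partial_s\psi_s=-L^\g_s\psi_s$. The final position has the form $\Pi w+\Xi$, where $\Xi\ge0$ and $\Pi$ is a product of factors $1+\zeta$. The variable $\Pi$ has all moments, and $E\Pi=e^{-(\tau-s)}$. So $\psi_s\in\F$ and $\|\psi_s\|_1\le e^{-(\tau-s)}$. By (\ref{maxw}) and $\pa G{L\psi_s}=0$,
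\begin{equation}\label{rev}
\frac d{ds}\pa{g_\g(s)-G}{\psi_s}=\pa G{J_s\psi_s+N\psi_s}+O(\g\|\psi_s\|_1).
\end{equation}

For $\psi\in\F$, $x\in[1/2,3/2]$ and $y\ge0$, let $\Phi(x,y)=\int\psi(xw+y)G(w)\,dw$. If $i+j\ge1$, integration by parts gives
\[
\partial_x^i\partial_y^j\Phi=(-x)^{1-i-j}\int_0^\infty\psi'(xw+y)\,(w^iG)^{(i+j-1)}\,dw .
\]
The boundary terms vanish because $G$ is flat at the origin and $\mu>1$. The function $(w^iG)^{(i+j-1)}$ is $O(w^{-\mu-j})$ at infinity, and hence integrable. All these derivatives of $\Phi$ are therefore bounded by $C_{ij}\|\psi\|_1$. Now
\begin{align*}
\pa G{J_s\psi}={}&\frac1\g\int E\big[\Phi(1+\zeta,\g w_*)-\Phi(1+\zeta,0)-\g w_*\Phi_y(1+\zeta,0)\big]g_\g(s,dw_*),\\
\pa G{N\psi}={}&E\Phi_y(1+\zeta,0)-\Phi_y(1,0)+\frac1\g E\big[\Phi(1+\zeta,0)-\Phi(1,0)\big]\\
&+\Phi_x(1,0)-\frac\lambda2\Phi_{xx}(1,0).
\end{align*}
As in (\ref{J}), the first expression is $O(\|\psi\|_1H(1/\g,s))$. In the second we expand $\Phi_y$ to second order and $\Phi$ to fourth order in $\zeta$. By (\ref{zeta}) and (\ref{xi}), the result is $O(\g\|\psi\|_1)$. Integrating (\ref{rev}) and using (\ref{Hsharp}), we find
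\begin{equation}\label{upper}
\W(g_\g(\tau),G)\le2e^{-\tau}+C\int_0^\tau e^{-(\tau-s)}\big(\g+H(1/\g,s)\big)ds\le C(\rho_\g+e^{-\tau/2}).
\end{equation}

\paragraph{The lower bound.}
Average the definition of $\Res_\tau(\phi)$ over a long time interval. Since $\pa{g_\g}\phi$ is bounded and $\pa G{L\phi}=0$, we get
\begin{equation}\label{avg}
\liminf_{\tau\to\infty}\Res_\tau(\phi)\le\|L\phi\|_1\,D_\g^\infty,\qquad\phi\in\F .
\end{equation}
It is thus enough to find a test function with a large defect.

Let first $\lambda\ge2$, and take $h=h_1$. For $x,z\ge0$,
\[
h(x+z)-h(x)-zh'(x)=\frac{z^2}{(1+x)^2(1+x+z)}\ge\frac{h(z)}{(1+x)^3}.
\]
We apply this with $x=(1+\zeta)w$ and $z=\g w_*$. The mean of $x$ is less than one, so Jensen's inequality and (\ref{cons}) give
\begin{equation}\label{low}
\Res_\tau(h)\ge\tfrac18H(1/\g,\tau)-C\g .
\end{equation}
Moreover $H(1/\g,\tau)\ge c\rho_\g-\W(g_\g(\tau),G)$. Hence (\ref{avg}) yields $D_\g^\infty\ge c\rho_\g-C\g$. This is the desired bound, since $\rho_\g/\g\to\infty$.

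Let now $\lambda<2$, and take $\phi=Rh_R$, with $R$ to be fixed independently of $\g$. This function is convex, and $\phi^{(k)}=(-1)^kk!\,R^3(w+R)^{-k-1}$ for $k\ge2$. By Jensen's inequality in the variable $w_*$,
\[
L_\tau^\g\phi(w)\ge\g^{-1}E\big[\phi\big(w+\xi w+\g(1-w)\big)-\phi(w)\big].
\]
We expand to fourth order, with a remainder of fifth order. All intermediate points are at least $w/2$, where $(1+w)^k\phi^{(k)}$ is bounded for $k\ge2$. By (\ref{xi}), the right-hand side equals $L\phi+\g L_1\phi+o(\g)$, uniformly in $w$, with
\[
L_1\phi=\frac12(1-w)^2\phi''+\frac\lambda2w^2(1-w)\phi'''+\frac{\lambda^2EY^4}{24}w^4\phi'''' .
\]
As $R\to\infty$, the functions $\phi''$, $w\phi'''$ and $w^2\phi''''$ tend boundedly to $2$, $0$ and $0$. Since $\mu>2$, it follows that $\pa G{L_1\phi}\to\pa G{(1-w)^2}>0$. Fix $R$ such that $\pa G{L_1\phi}>0$. The function $L_1\phi$ is Lipschitz and $\epsilon=o(\g)$, so (\ref{maxw}) gives
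\[
\liminf_{\tau\to\infty}\Res_\tau(\phi)\ge\g\big(\pa G{L_1\phi}-CD_\g^\infty-o(1)\big).
\]
As $D_\g^\infty\to0$ by (\ref{upper}), we deduce from (\ref{avg}) that $D_\g^\infty\ge c\g$. The two bounds combine into the following statement.

\begin{theorem}\label{th:stat}
Let $\lambda>0$, let $EY=EY^3=0$, $EY^2=1$ and $EY^4<\infty$, and let $f_0\in\M_p$, $p>1$, have mean one. Then, for small $\g$ and all $\tau\ge0$,
\[
\W(g_\g(\tau),G)\le C\big(\rho_\g+e^{-\tau/2}\big),\qquad\text{while}\qquad\limsup_{\tau\to\infty}\W(g_\g(\tau),G)\ge c\,\rho_\g .
\]
Here $\rho_\g$ is $\g$ if $\mu>2$, $\g\log(1/\g)$ if $\mu=2$, and $\g^{\mu-1}$ if $\mu<2$.
\end{theorem}

\section{Optimality of the rates}

We test the four exponents of Theorem \ref{th:rate} on examples. For the last two we use the finite-time analogue of (\ref{avg}):
\begin{equation}\label{avg2}
\Big|\int_0^1\Res_s(h)\,ds\Big|=\Big|\pa{g_\g(1)-g(1)}h-\int_0^1\pa{g_\g-g}{Lh}\,ds\Big|\le CD_\g .
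\end{equation}

\paragraph{The exponent $1/2$.}
Let $f_0=\delta_1$, with any $Y$. Since $f(1)\ge e^{-1}f_0$, the measure $g_\g(\g)$ has an atom of mass at least $e^{-1}$ at some point $x$. By (\ref{X}), the variable $(X_\g-1)/\sqrt\g$ tends in law to a Gaussian of variance $\lambda$. So there is $c>0$ such that, for small $\g$, every interval of length $2c\sqrt\g$ has $g(\g)$-mass at most $e^{-1}/2$. The test function $(c\sqrt\g-|w-x|)_+$ gives $D_\g\ge c\sqrt\g/(2e)$.

\paragraph{The exponent $2/\lambda$.}
Under the hypotheses of Theorem \ref{th:stat}, we have $D_\g\ge D_\g^\infty\ge c\g^{2/\lambda}$.

\paragraph{The exponent $a<1/2$.}
Let $Y$ satisfy (\ref{four}). Choose $f_0$ with $f_0((R,\infty))\sim cR^{-1-a'}$, where $a<a'<1$. For $s\le1$, Jensen's inequality gives $Eh_R(X_s)\ge h_R(e^{-1}w)\ge e^{-2}h_R(w)$. Hence $H(1/\g,s)\ge c\g^{a'}-D_\g$. By (\ref{low}) and (\ref{avg2}), $D_\g\ge c\g^{a'}$ for small $\g$.

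\paragraph{The exponent $b<\min(1/2,2/\lambda)$.}
Fix $b<b'<\theta<\min(1/2,2/\lambda)$. Let $f_0=\delta_1$, and let $Y$ be bounded below with $P(Y>y)\sim cy^{-2-2b'}$. For small $\g$ no trade is cancelled. We may then take $\zeta=\eta-\g\ge-C\sqrt\g$ without truncation in the definitions of $J_s$, $N$ and $S$, and (\ref{res}) holds with no error term.

By (\ref{J}) and (\ref{mom}), $J_sh\le C\g^\theta$. Since $|h'((1+\zeta)w)-h'(w)|\le C|\zeta|$ and $E\zeta^2=\lambda\g+\g^2$, we have $Nh=\g^{-1}ES+O(\sqrt\g)$ uniformly in $w$. For the function $h$,
\[
S(\zeta)=-\frac{(\zeta w)^3}{(1+w)^3(1+w+\zeta w)} .
\]
This is at most $C\g^{3/2}$ for $\zeta<0$, and nonpositive for $\zeta\ge0$. For $\zeta\ge1$ it is at most $-\frac12w^3(1+w)^{-4}$, and $P(\zeta\ge1)\ge c\g^{1+b'}$. Since $D_\g\to0$, the average of $w^3(1+w)^{-4}$ under $g_\g(s)$ is bounded away from zero for $s\le1$. Therefore $\Res_s(h)\le-c\g^{b'}+C\g^\theta$ on $[0,1]$, and (\ref{avg2}) gives $D_\g\ge c\g^{b'}$.

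Since $a'$ and $b'$ can be taken arbitrarily close to $a$ and $b$, these examples prove our last result.

\begin{theorem}\label{th:opt}
Let $\lambda,a,b>0$ and $\beta'>\min\{a,b,1/2,2/\lambda\}$. There exist $f_0\in\M_{1+a}$ of mean one, and a centered $Y$ of unit variance with $E|Y|^{2+2b}<\infty$, such that $\g^{-\beta'}D_\g\to\infty$ as $\g\to0$. Moreover, for $f_0=\delta_1$ and every $Y$ satisfying (\ref{four}),
\[
c\,\g^{\min\{1/2,\,2/\lambda\}}\le D_\g\le C\,\g^{\min\{1/2,\,2/\lambda\}}\qquad\text{for small }\g .
\]
\end{theorem}

\section{Conclusions}

We have determined when the Fokker-Planck equation describes the kinetic market for all times, and with what accuracy. The only obstruction is the combination of unbounded losses with an initial tail heavier than every power $w^{-p}$, $p>1$. The no-debt rule then favours the richest agents enough to produce condensation. In all other cases the limits $\g\to0$ and $\tau\to\infty$ can be taken in any order. Since $\W$ is the $L^1$ distance between quantile functions, the upper bounds carry over to the Lorenz curve and the Gini index.

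The simulations of \cite{CPT} use Gaussian returns, equal initial wealth and $\lambda=2$. This is precisely the critical case of Theorem \ref{th:stat}. The largest error over all times is there of exact order $\sqrt\g$, and the error at large times is of exact order $\g\log(1/\g)$. We have not decided whether, for rough initial data, the smaller order already holds at each fixed $\tau>0$. Nor have we considered convergence in strong norms, which would call for other methods.

\begin{thebibliography}{99}

\bibitem{BLM} F. Bassetti, L. Ladelli, D. Matthes, Central limit theorem for a class of one-dimensional kinetic equations, {\em Probab. Theory Related Fields} 150 (2011), 77--109.

\bibitem{BM} J.-P. Bouchaud, M. M\'ezard, Wealth condensation in a simple model of economy, {\em Physica A} 282 (2000), 536--545.

\bibitem{CPT} S. Cordier, L. Pareschi, G. Toscani, On a kinetic model for a simple market economy, {\em J. Stat. Phys.} 120 (2005), 253--277.

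\bibitem{Du} D. Dufresne, The distribution of a perpetuity, with applications to risk theory and pension funding, {\em Scand. Actuar. J.} (1990), 39--79.

\bibitem{EL} K. D. Elworthy, X.-M. Li, Formulae for the derivatives of heat semigroups, {\em J. Funct. Anal.} 125 (1994), 252--286.

\bibitem{FPTT} G. Furioli, A. Pulvirenti, E. Terraneo, G. Toscani, Non-Maxwellian kinetic equations modeling the evolution of wealth distribution, arXiv:1906.00780.

\bibitem{LT} N. Loy, A. Tosin, Essentials of the kinetic theory of multi-agent systems, arXiv:2503.11554.

\bibitem{MT} D. Matthes, G. Toscani, On steady distributions of kinetic models of conservative economies, {\em J. Stat. Phys.} 130 (2008), 1087--1117.

\bibitem{Pa} V. Pareto, {\em Cours d'\'economie politique}, Lausanne, 1897.

\bibitem{RS} D. Rudolf, N. Schweizer, Perturbation theory for Markov chains via Wasserstein distance, {\em Bernoulli} 24 (2018), 2610--2639.

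\bibitem{TaTu} D. Talay, L. Tubaro, Expansion of the global error for numerical schemes solving stochastic differential equations, {\em Stochastic Anal. Appl.} 8 (1990), 483--509.

\bibitem{TT} M. Torregrossa, G. Toscani, On a Fokker-Planck equation for wealth distribution, {\em Kinet. Relat. Models} 11 (2018), 337--355.

\bibitem{To} A. Tosin, Connectivity and the equilibration of Boltzmann-type equations on dense graphs, arXiv:2611.13908.

\bibitem{Tr} H. F. Trotter, Approximation of semi-groups of operators, {\em Pacific J. Math.} 8 (1958), 887--919.

\end{thebibliography}

\end{document}
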